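# Lifting linear logic along Hopf monads: automatic differential structure and a classification of liftings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemay proved that the algebras of a MELL lifting monad on a linear category form a linear category. We strengthen this theorem in three ways. Under the same hypotheses, any differential structure on the base lifts as well, and the monad is then necessarily additive. On a Lafont category, the distributive law in the hypothesis always exists and is unique. For modules over a cocommutative bimonoid, we classify all liftings of the exponential, including liftings that do not come from groups of coalgebras. We then determine all MELL lifting monads on sets, relations and vector spaces with their free exponentials.

## 1. Introduction

A *linear category* is a symmetric monoidal closed category (𝕏, ⊗, K) with a monoidal coalgebra modality !. Let T be a symmetric comonoidal monad on 𝕏. By a *law* for T we mean a symmetric monoidal mixed distributive law λ: T! → !T; the axioms are recalled in §2. A *MELL lifting monad* is a symmetric Hopf monad equipped with a law. We write 𝕏^T for the category of T-algebras, U: 𝕏^T → 𝕏 for its forgetful functor, and 𝕏^! for the category of !-coalgebras.

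### Previous results

Building on Bruguières, Lack and Virelizier [BLV], Lemay [L19] proved the following.

1. For a MELL lifting monad, 𝕏^T is a linear category and U preserves the structure strictly (Theorem 6.9).
2. Groups in 𝕏^! correspond to cocommutative Hopf monoids H with a law for H⊗– that satisfies two side conditions (Theorem 6.10).
3. Modules over a cocommutative Hopf monoid in a Lafont category form a Lafont category (Corollary 6.11).
4. Differential structure lifts if T is assumed additive and λ is assumed compatible with the deriving transformation (Proposition 7.11). These assumptions hold for the monads induced by monoids in 𝕏^! (Proposition 7.12).

Later work treats the lifting of ∗-autonomous structure [HL18], of traces [HL23], and of closed structure without a tensor product [HSZ]. To my knowledge, (1)–(4) remain the best results for exponentials and differentiation. Lemay has since shown that coderelictions are unique and induce additive enrichment [L26].

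There are also partial classifications of Hopf monads:

- Hopf monads on autonomous categories preserve colimits [BV].
- Hopf algebroids correspond to linear Hopf monads on bimodule categories that are assumed to have a right adjoint [Sz, BLV].
- Ghobadi [G] relates finitary Hopf monads on Set to groups.
- Lu, Yan and Zhu [LYZ] classify Hopf algebras in the category of finite sets and correspondences.

### New results

**Theorem A.** Let (T, λ) be a MELL lifting monad on a linear category 𝕏.

(a) If 𝕏 is a differential linear category, then T is additive and λ is compatible with the deriving transformation. Hence 𝕏^T is a closed differential linear category and U preserves all of this structure strictly.

(b) If 𝕏 has finite biproducts, then T is additive and U creates finite biproducts.

(c) If T reflects isomorphisms and 𝕏 has colimits of shape J, then T preserves them and U creates them.

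Parts (b) and (c) hold for every symmetric Hopf monad on a symmetric monoidal closed category.

Part (a) removes both extra assumptions in (4), and it does not require biproducts. The Hopf hypothesis cannot be dropped, even for additive T (Example 6.2).

**Theorem B.** For a cocommutative bimonoid H, the laws for H⊗– are in bijection with *matched pairs* (ω, φ). These consist of a !-coalgebra structure ω on H and a compatible natural action φ of H on the functor ! (Definition 4.1). Lemay's first side condition holds exactly when φ is trivial. For Hopf H, it implies his second side condition.

Thus (2) is the case of trivial φ. The extension is strict. Example 6.1 gives a cocommutative Hopf monoid H such that H⊗– is a MELL lifting monad, although H underlies no monoid in 𝕏^!.

Call ! *full* if every comonoid map between !-coalgebras is a !-coalgebra map. Free exponentials are full.

**Theorem C.** Let T be any symmetric comonoidal monad. If ! is full, then T has at most one law. It has one if and only if, for every !-coalgebra C, the comonoid TC underlies a !-coalgebra. If ! is free, then the law exists and the lifted exponential is free. In particular, the algebras of every symmetric Hopf monad on a Lafont category form a Lafont category.

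**Theorem D.** Up to isomorphism, and with no finiteness, linearity or continuity assumption, the symmetric Hopf monads are as follows.

(a) On Set, they are the monads G×– for groups G, together with the two monads all of whose values have at most one element.

(b) On Rel, they are the monads H(G,A)⊗–, where G is a group acting on an abelian group A. The Hopf monoid H(G,A) is defined in §7.

(c) On Vec_k, they are the monads given by cocommutative Hopf algebroids over the field k, as defined in §7.

Each is a MELL lifting monad for the free exponential in exactly one way. In (b) and (c), its algebras form a differential Lafont category.

## 2. Conventions and quoted facts

We compose from right to left and suppress associators and unitors. The modality has structure maps δ, ε, m, m_K, Δ, e. The monad has structure maps μ, η, n_{A,B}: T(A⊗B) → TA⊗TB and n_K: TK → K. A law is a natural transformation λ satisfying:

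- **(L1)** λη = !(η) and λμ = !(μ) λ T(λ).
- **(L2)** ελ = T(ε) and δλ = !(λ) λ T(δ).
- **(L3)** !(n) λ T(m) = m (λ⊗λ) n and !(n_K) λ_K T(m_K) = m_K n_K.

**Coalgebras** [Me]. The tensor product makes 𝕏^! a cartesian monoidal category. Its diagonals and terminal maps give a faithful functor from 𝕏^! to the category Com(𝕏) of cocommutative comonoids. If ! is free, this functor is an isomorphism.

**Liftings** [L19, Propositions 5.4 and 6.5]. Laws correspond bijectively to each of the following.

- Strict liftings of the symmetric monoidal comonad ! to 𝕏^T. These automatically lift Δ and e. For an algebra (M, ν), the action on !M is !(ν)λ_M.
- Strict liftings of the monad T to 𝕏^! for which n and n_K are coalgebra maps. For a coalgebra (C, γ), the coaction on TC is λ_C T(γ).

**Hopf operators** [BLV]. For an object A and an algebra (M, ν), put

h_{A,M} = (1⊗ν) n_{A,M}: T(A⊗M) → TA⊗M.

This is natural for all maps in A and for algebra maps in M. For the unit algebra K we have h_{A,K} = 1.

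The monad T is Hopf when h_{A,M} is invertible for all A and all free algebras M. It is then invertible for all M, since every algebra is a U-split coequalizer of free algebras. If T is Hopf and 𝕏 is closed, then 𝕏^T is closed and U preserves the closed structure.

**Differential structure** [BCLS; see also L26]. "Additive" means enriched in commutative monoids, with ⊗ additive in each variable. In this setting !A is a monoid, with

u_A = !(0) m_K and ∇_A = !(ε⊗e + e⊗ε) m (δ⊗δ).

Both are !-coalgebra maps, and eu = 1, εu = 0, ε∇ = ε⊗e + e⊗ε.

A *codereliction* is a natural transformation ∂_A: A → !A satisfying:

- **(D1)** ε∂ = 1.
- **(D2)** m(1⊗∂) = ∂(ε⊗1). By symmetry, also m(∂⊗1) = ∂(1⊗ε).
- **(D3)** δ_A ∂_A = ∇_{!A}(δ_A u_A ⊗ ∂_{!A}∂_A).

These imply e∂ = 0 and Δ∂ = ∂⊗u + u⊗∂. Coderelictions correspond bijectively to deriving transformations, via d = ∇(1⊗∂). A *differential linear category* is an additive symmetric monoidal category with a monoidal coalgebra modality and a codereliction.

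## 3. Proof of Theorem A

We first show that the codereliction lifts. The argument compares the two forms of (D2), and is a relative version of Lemay's uniqueness theorem [L26].

**Proposition 3.1.** Let λ be a law for a symmetric comonoidal monad T, and let ∂ be natural and satisfy (D1) and (D2). Suppose that T is Hopf, or that the single map ∂_K is an algebra map. Then λ_A T(∂_A) = ∂_{TA} for all A, and ∂_M is an algebra map for every algebra M.

*Proof.* Put θ_A = λ_A T(∂_A): TA → !TA. By (L2) and (D1), εθ_A = 1.

Give !K its lifted action !(n_K)λ_K. Take the first equation of (L3) at (A, K) and postcompose with !(1⊗n_K). This gives

λ_A T(m_{A,K}) = m_{TA,K} (λ_A⊗1) h_{!A,!K}.

Now precompose with T(∂_A⊗1_{!K}). By naturality of h in its first variable, the right side becomes m_{TA,K}(θ_A⊗1)h_{A,!K}. By (D2), the left side becomes θ_A T(1_A⊗ε_K). Since ε_K is an algebra map and h_{A,K} = 1, we have T(1_A⊗ε_K) = (1⊗ε_K)h_{A,!K}. Therefore

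θ_A (1⊗ε_K) h_{A,!K} = m_{TA,K} (θ_A⊗1) h_{A,!K}.  (3.1)

Under either hypothesis, the map 1_{TA}⊗∂_K factors through h_{A,!K}. If T is Hopf, this holds because h_{A,!K} is invertible. If ∂_K is an algebra map, then 1⊗∂_K = h_{A,!K}T(1⊗∂_K).

We may therefore replace h_{A,!K} in (3.1) by 1⊗∂_K. Using (D1) and then the other form of (D2),

θ_A = m_{TA,K}(θ_A⊗∂_K) = ∂_{TA} ε θ_A = ∂_{TA}.

For an algebra (M, ν), it follows that !(ν)λ_M T(∂_M) = !(ν)∂_{TM} = ∂_M ν. ∎

Next we show that additivity of T can be tested on a single sum.

**Lemma 3.2.** Let T be a symmetric Hopf monad on an additive symmetric monoidal category. Suppose that:

1. the map 0: K → K is an algebra map;
2. there are an algebra P and algebra maps ι₁, ι₂: K → P such that ι₁+ι₂ is an algebra map;
3. there are maps π₁, π₂: P → K in 𝕏 with π_iι_i = 1 and π_iι_j = 0 for i ≠ j.

Then T is additive.

*Proof.* For every algebra map j: K → M, naturality of h gives

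h_{A,M} T(1_A⊗j) = 1_{TA}⊗j.  (3.2)

Taking j = 0: K → K shows that T preserves the zero endomorphism of each A. Every zero map out of A factors through that endomorphism, so T preserves all zero maps.

Apply (3.2) to ι₁, ι₂ and ι₁+ι₂, and cancel the isomorphism h_{A,P}. We obtain

T(1_A⊗(ι₁+ι₂)) = T(1_A⊗ι₁) + T(1_A⊗ι₂).

Given f, g: A → B, postcompose this equation with T(f⊗π₁ + g⊗π₂). The result is T(f+g) = Tf + Tg. ∎

**Proof of A(a).** By Proposition 3.1, ∂_K is an algebra map. Hence so are 0 = e_K∂_K and u_K = !(0)m_K. Apply Lemma 3.2 with

P = !K⊗!K, ι₁ = ∂⊗u, ι₂ = u⊗∂, π₁ = ε⊗e, π₂ = e⊗ε.

The sum ι₁+ι₂ equals Δ∂, which is an algebra map. Condition 3 follows from ε∂ = 1, eu = 1, e∂ = 0 and εu = 0. So T is additive.

It follows that zero maps and sums of algebra maps are algebra maps. Thus 𝕏^T is additive, and its maps u and ∇ lie over those of 𝕏. The maps ∂_M are algebra maps by Proposition 3.1. They satisfy (D1)–(D3) in 𝕏^T because U is faithful. Hence d = ∇(1⊗∂) lifts. By [L19, Proposition 7.11], this is equivalent to the compatibility λT(d) = d(λ⊗1)n. ∎

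**Proof of A(b).** The functor U creates products, so the zero object 0 is a terminal algebra. The Hopf operator gives T0 ≅ TK⊗0 ≅ 0. Hence both K → 0 and 0 → K are algebra maps, and so is 0: K → K.

Apply Lemma 3.2 to P = K×K, with its projections, ι₁ = ⟨1,0⟩ and ι₂ = ⟨0,1⟩. The sum ι₁+ι₂ = ⟨1,1⟩ is an algebra map. So T is additive, and the finite products created by U are biproducts. ∎

**Proof of A(c).** Let F be the free algebra functor. The maps h_{K,M} are algebra maps, and they give a natural isomorphism FU ≅ FK⊗–. This functor is a left adjoint because 𝕏^T is closed. Hence FT = (FU)F preserves colimits.

For a diagram (X_j) of shape J, let c: colim TX_j → T(colim X_j) be the comparison map. Both F and FT preserve colimits, so Fc is invertible. Then Tc = UFc is invertible, and therefore so is c. Finally, U creates the colimits of any shape that T preserves. ∎

The hypothesis on T in (c) cannot be omitted. The constant monad TX = 1 on Set is Hopf and does not preserve coproducts.

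## 4. Proof of Theorem B

In this section ∇, u, Δ, e denote the structure maps of the cocommutative bimonoid H. The monad T = H⊗– has its usual comonoidal structure.

We use Sweedler notation Δa = a₁⊗a₂ as shorthand for composites in 𝕏. The variables label tensor factors, so no actual elements are involved. Iterates of m are also written m.

The following definition is modelled on matched pairs of groups and Hopf algebras, also known as Zappa–Szép products; see [Ma].

**Definition 4.1.** A *matched pair* consists of a map ω: H → !H and a natural transformation φ_X: H⊗!X → !X, written a·x, subject to four conditions.

- **(M1)** (H, ω) is a !-coalgebra, and Δ and e are coalgebra maps. The latter means m(ωa₁⊗ωa₂) = !(Δ)ωa and !(e)ωa = e(a)m_K.
- **(M2)** Each φ_X is an H-module structure, and

  ε(a·x) = e(a)εx, a·m(x⊗y) = m(a₁·x ⊗ a₂·y), a·m_K = e(a)m_K.
- **(M3)** δ(a·x) = !(φ_X) m(ωa₁ ⊗ a₂·δx).
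- **(M4)** ω(ab) = !(∇) m(ωa₁ ⊗ a₂·ωb), and ωu = !(u)m_K.

The action φ is *trivial* if a·x = e(a)x.

We show that the following constructions are mutually inverse:

ωa = λ_K(a⊗m_K), a·x = !(e⊗1) λ_X(a⊗x),  (4.1)

λ_X(a⊗x) = m(ωa₁ ⊗ a₂·x).  (4.2)

**From a law to a matched pair.** Define ω and φ by (4.1).

The pair (H, ω) is the value of the lifted monad at the coalgebra (K, m_K). The maps Δ = n_{K,K} and e = n_K are coalgebra maps. This is (M1).

Give X the trivial H-action e⊗1. Then φ_X is the lifted action on !X. Tensor products of trivial modules are trivial, and ε, m, m_K lift to module maps. This is (M2).

Evaluate (L3) for the objects (K, X) on a⊗m_K⊗x. This gives

!(Δ⊗1) λ(a⊗x) = m(ωa₁ ⊗ λ(a₂⊗x)).

Applying !(1⊗e⊗1) yields (4.2). Thus λ is recovered from (ω, φ).

By (L2), δλ(a⊗x) = !(λ)λ(a⊗δx). Apply !!(e⊗1) and use (4.2) to obtain (M3).

By (L1), λ(ab⊗x) = !(∇⊗1)λ(a⊗λ(b⊗x)). Put x = m_K and use (4.2) to obtain the first equation of (M4). The unit equation of (L1), evaluated at m_K, is the second.

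**From a matched pair to a law.** Define λ by (4.2). It is natural. By (M2), λ(a⊗m_K) = ωa. By (M1), !(e⊗1)λ(a⊗x) = a·x. So (4.1) recovers the pair, and it remains to check (L1)–(L3).

*Axiom (L1).* The unit equation is λ(u⊗x) = m(!(u)m_K⊗x) = !(u⊗1)x. For the multiplication, use the bimonoid law, then (M4), then (M2):

λ(ab⊗x) = m(ω(a₁b₁) ⊗ (a₂b₂)·x)

 = !(∇⊗1) m(ωa₁ ⊗ a₂·ωb₁ ⊗ a₃·(b₂·x))

 = !(∇⊗1) m(ωa₁ ⊗ a₂·m(ωb₁ ⊗ b₂·x))

 = !(∇⊗1) λ(a⊗λ(b⊗x)).

*Axiom (L2).* The counit equation is ελ(a⊗x) = εωa₁ ⊗ ε(a₂·x) = a⊗εx. For δ, use its monoidality, the coalgebra law δω = !(ω)ω, (M3), and finally (M1):

δλ(a⊗x) = !(m) m(δωa₁ ⊗ δ(a₂·x))

 = !(m) m(!(ω)ωa₁ ⊗ !(φ)m(ωa₂ ⊗ a₃·δx))

 = !(m(ω⊗φ)) m(ωa₁ ⊗ ωa₂ ⊗ a₃·δx)

 = !(m(ω⊗φ)(Δ⊗1)) m(ωa₁ ⊗ a₂·δx)

 = !(λ) λ(a⊗δx).

*Axiom (L3).* Let σ denote the symmetry, so that n = (1⊗σ⊗1)(Δ⊗1⊗1). Use (M2), (M1), the symmetry of m, and the cocommutativity of H:

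!(n) λ(a⊗m(x⊗y)) = !(n) m(ωa₁ ⊗ a₂·x ⊗ a₃·y)

 = !(1⊗σ⊗1) m(ωa₁ ⊗ ωa₂ ⊗ a₃·x ⊗ a₄·y)

 = m(ωa₁ ⊗ a₂·x ⊗ ωa₃ ⊗ a₄·y)

 = m(λ(a₁⊗x) ⊗ λ(a₂⊗y)).

Also !(e)λ(a⊗m_K) = !(e)ωa = e(a)m_K. This proves the bijection.

**The side conditions.** Lemay's first side condition is

λ(a⊗m(x⊗y)) = m(λ(a⊗x)⊗y).

Putting x = m_K gives λ(a⊗y) = m(ωa⊗y), so φ is trivial. Conversely, if φ is trivial, the condition follows from associativity of m. For trivial φ, conditions (M2) and (M3) are automatic given (M1), and (M4) says that ∇ and u are coalgebra maps. This recovers Lemay's correspondence.

His second side condition is λ(S⊗1) = !(S⊗1)λ, where S is the antipode. Suppose that φ is trivial and H is Hopf. Then f = (1⊗∇)(Δ⊗1) is an invertible coalgebra map, so S = (e⊗1)f⁻¹(1⊗u) is a coalgebra map. The condition now follows from λ = m(ω⊗1) and naturality of m. ∎

## 5. Proof of Theorem C

The monad T induces a monad on Com(𝕏). It sends a comonoid C to TC, with comultiplication nT(Δ) and counit n_K T(e).

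**Lemma 5.1.** For any monoidal coalgebra modality, laws correspond bijectively to liftings of this monad along 𝕏^! → Com(𝕏).

*Proof.* Consider a lifting of the monad T to 𝕏^!. By §2, it suffices to show that n and n_K are coalgebra maps exactly when, for every coalgebra C, the diagonal and terminal map of TC in 𝕏^! are nT(Δ_C) and n_K T(e_C).

Suppose n and n_K are coalgebra maps. Then nT(Δ_C) and n_K T(e_C) form a comonoid in the cartesian category 𝕏^!. So they are the diagonal and the terminal map.

Conversely, suppose these are the diagonals and terminal maps. Taking C = K shows that n_K is a coalgebra map. For coalgebras C and D, let p₁, p₂ be the projections from C⊗D. The coalgebra map ⟨Tp₁, Tp₂⟩ equals

(Tp₁⊗Tp₂) n T(Δ_{C⊗D}) = n_{C,D} T((p₁⊗p₂)Δ_{C⊗D}) = n_{C,D}. ∎

Suppose ! is full. Then 𝕏^! → Com(𝕏) is fully faithful. It is also injective on objects: if two coactions induce the same comonoid, the identity is a coalgebra map between them, so they are equal. Thus 𝕏^! is a full subcategory of Com(𝕏).

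A monad lifts to a full subcategory if and only if it preserves the objects of that subcategory, and the lifting is then unique. With Lemma 5.1, this proves the statements about full modalities. If ! is free, the subcategory is all of Com(𝕏), so the law exists.

It remains to show that the lift of a free exponential is free. Let (C, ν_C) be a cocommutative comonoid in 𝕏^T, and let f: C → M be an algebra map. Let g: C → !M be the unique comonoid map in 𝕏 with εg = f. We must show that g is an algebra map.

The action TC → C of a comonoid in 𝕏^T is a comonoid map; this restates that its Δ and e are algebra maps. Hence gν_C and ν_{!M}T(g) are both comonoid maps TC → !M. Their composites with ε are fν_C and ν_M T(f), which are equal. By cofreeness, gν_C = ν_{!M}T(g). ∎

## 6. Two separating examples

### Example 6.1. A lifting that comes from no group in 𝕏^!

For groups M ≤ N, restriction from N-sets to M-sets is comonadic and preserves products. It therefore gives a monoidal coalgebra modality on the cartesian closed category of M-sets. Explicitly,

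!_M^N Y = {f: N → Y | f(ax) = a f(x) for all a ∈ M, x ∈ N},

with (af)(x) = f(xa), εf = f(1) and (δf)(x)(y) = f(yx).

Let Γ ≅ S₅ be the permutation group of the field 𝔽₅. Consider the following subgroups:

- N ≅ S₄, the stabilizer of 0;
- M ≅ ℤ/4, the nonzero scalings;
- H ≅ ℤ/5, the translations;
- L = H⋊M, the affine group.

Take 𝕏 to be the category of M-sets, with ! = !_M^N. Under conjugation by M, the group H is a group in 𝕏. Its modules are the L-sets.

We have Γ = LN and L∩N = M. So for an L-set Y, restricting functions from Γ to N is a natural M-equivariant bijection !_L^Γ Y → !_M^N Y. By the formulas above, it commutes with ε, with δ and with pairing. Transporting the L-action along it gives a strict lifting of the symmetric monoidal comonad ! to H-modules. Thus H×– is a MELL lifting monad.

Suppose that H underlay a monoid in 𝕏^!, which is the category of N-sets. Then the isomorphism M → Aut(H) ≅ ℤ/4 would extend to a homomorphism S₄ → ℤ/4. This is impossible, because the abelianization of S₄ has order 2.

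So groups in 𝕏^! do not account for all the monoids whose modules inherit the linear category structure, which is Question 1 of [L19].

### Example 6.2. Theorem A(a) needs the Hopf hypothesis

Additivity can fail. The symmetric algebra monad on Vec_k is symmetric comonoidal, so it has a law over the free exponential by Theorem C. It is not additive.

We now give an additive monad with a law for which the codereliction does not lift.

*The modality.* Let κ: PW → W be the cofree cocommutative coalgebra on a vector space W. Coalgebra maps into PW are determined by their composites with κ. In particular, for a grouplike g, an element x with Δx = x⊗g + g⊗x is determined by κx, and κx can be prescribed freely. Call such an x *g-primitive*.

Let 𝒞 be the cartesian category of cocommutative coalgebras equipped with an idempotent coalgebra endomorphism t. The strong symmetric monoidal forgetful functor 𝒞 → Vec_k has a right adjoint, given by

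!V = P(V⊕V), t = P((x,y) ↦ (y,y)), ε = pr₁κ.

Indeed, a linear map f: C → V lifts to the coalgebra map with κ-component (f, ft). Such an adjunction makes ! a monoidal coalgebra modality [Me].

We have κ = (ε, εt). The structure maps are coalgebra maps commuting with t, and they are determined by

κδc = (c, tc), κm = q(κ⊗κ), κm_K = (1,1), κ∇ = κ⊗e + e⊗κ, κu = 0,

where q((x,y)⊗(x′,y′)) = (x⊗x′, y⊗y′).

*The codereliction.* Let ∂v be the u-primitive element with κ∂v = (v,0). This is linear and natural in v, and t∂v = 0. The axioms hold as follows.

- (D1) is immediate.
- For (D2), note that m(c⊗u) = e(c)u. Hence m(c⊗∂v) is u-primitive, and its κ-value is (εc⊗v, 0).
- For (D3), both sides evaluated at v are δu-primitive with κ-value (∂v, 0).

So (Vec_k, !) is a differential linear category.

*The monad.* Put Z = P((x,y) ↦ (x,x)): !V → !V. This is a natural idempotent with tZ = Z. Composing with κ shows that

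εZ = ε, Zm = m(Z⊗Z), Zm_K = m_K, δZ = !(Z)Zδ.

In the last equation, both sides have κ-component c ↦ (Zc, Zc).

Let H be the bialgebra of the monoid {1, z} with z² = z. For a ∈ {1, z}, let ωa be the grouplike with κ-value (a,a). Equivalently, ωa = !(a)m_K, where a is viewed as a map k → H. Then (M1) holds, and Zω = ω.

Let z act on !V by Z. The four displayed equations give (M2) and (M3), and Zω = ω gives (M4). By Theorem B, the additive monad H⊗– has a law.

However, κZ∂(1) = (1,1), whereas κ∂(1) = (1,0). Since z acts trivially on the unit module k, the map ∂_k is not a module map.

## 7. Proof of Theorem D

Let T be a symmetric Hopf monad. If Tf is invertible, then Ff is invertible, so 𝕏(f, UM) is bijective for every algebra M. Thus T reflects isomorphisms as soon as 𝕏(–, UM) does for a single algebra M.

This applies with M = K in Rel and in Vec_k. In Set, it applies to any algebra with at least two elements. In all these cases Theorem A(c) is available. For Rel, preservation of colimits also follows from [BV].

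### Sets

Suppose every algebra has at most one element. Then TX = 1 for X ≠ ∅, and T∅ is ∅ or 1. Both monads are Hopf, since T(X×TY) and TX×TY are either both empty or both singletons.

Otherwise T preserves coproducts, so T ≅ G×– with G = T1. By naturality with respect to the maps 1 → X, the monad structure comes from a monoid structure on G. The comonoidal structure is unique because Set is cartesian. The Hopf condition says that (a,b) ↦ (a,ab) is bijective, which holds exactly when G is a group.

### Relations

Let a group G act on an abelian group A by automorphisms. Define H(G,A) to be the set G×A, with elements written [g,a], and with the following structure.

- The product [g,a][g′,b] equals [gg′,b] if a = g′·b, and is undefined otherwise.
- The unit is the subset {1}×A.
- Δ relates [g,c] to all pairs ([g,a],[g,b]) with a+b = c.
- The counit is the subset G×{0}.

The product is composition in the action groupoid. The converse of Δ is addition in a disjoint union of copies of A. The bimonoid laws follow from additivity of the action. The fusion relation (1⊗∇)(Δ⊗1) is the bijection

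([g,c],[g′,b]) ↦ ([g, c − g′·b], [gg′,b]).

Hence H(G,A)⊗– is a symmetric Hopf monad.

Conversely, let T be a symmetric Hopf monad on Rel, and put H = T1. It preserves all coproducts, and hence zero maps. Coproducts in Rel are biproducts, and every relation is a matrix of zero and identity maps 1 → 1. It follows that T ≅ H⊗–. By naturality with respect to points, the structure of T comes from a cocommutative bimonoid structure on H. Its fusion relation f is invertible, so it is a bijection. We show that H has the form H(G,A); the finite case goes back to [LYZ].

*Step 1: two partial operations.* Both ∇ = (e⊗1)f and Δᵒᵖ = (1⊗uᵒᵖ)f⁻¹ are partial functions. Write them as xy and x∗y. Both are associative, including definedness, and ∗ is commutative. Let A ⊆ H be the unit subset and G ⊆ H the counit subset. The bimonoid laws give:

- A∩G contains an element o.
- The product xy is defined and lies in G if and only if x, y ∈ G.
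- The product x∗y is defined and lies in A if and only if x, y ∈ A.
- If the four inner products are defined, then (x∗x′)(y∗y′) = (xy)∗(x′y′), and both sides are defined.

So G is a monoid and (A, ∗) is a commutative monoid, each with unit o.

By the unit laws and associativity, each x has unique elements s(x), t(x) ∈ A and p(x) ∈ G such that xs(x), t(x)x and p(x)∗x are defined. These products all equal x.

If xy is defined, then

s(x) = t(y), s(xy) = s(y), t(xy) = t(x), p(xy) = p(x)p(y).

If x∗y is defined, then

p(x) = p(y) = p(x∗y), s(x∗y) = s(x)∗s(y), t(x∗y) = t(x)∗t(y).

The formulas for p(xy), s(x∗y) and t(x∗y) follow from the interchange law in the last bullet. The others follow from associativity.

*Step 2: H = G×A.* By definition, f(x,y) = (x′,z) if and only if x = x′∗b and z = by for some b. Take y ∈ A. Since f is a function, we obtain:

(U) For each x ∈ H and y ∈ A, there is exactly one decomposition x = x′∗b with s(b) = y.

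Given g ∈ G and y ∈ A, write g = b′∗b with s(b) = y. Then p(b) = g. Also s(b′)∗y = s(g) = o, so A is a group.

If p(x) = g, then x = x∗g = (x∗b′)∗b. In particular, x∗b is defined. If moreover s(x) = y, compare this decomposition with x = g∗x. By (U), x = b.

Thus (p,s): H → G×A is a bijection. In these coordinates, [g,a]∗[g,b] = [g,a∗b], and no other ∗-products are defined.

*Step 3: the multiplication.* Suppose s(x) = t(y). Since f is defined at (x,y), we have x = x′∗b for some b with by defined. Then p(b) = p(x) and s(b) = t(y) = s(x). So b = x, and xy is defined.

Put g·a = t[g,a]. The formulas of Step 1 show that this is an additive action of G on A, and that the multiplication is the one of H(G,A).

Finally, surjectivity of f at (g,o) gives b and y with p(b) = g and by = o. Hence g p(y) = o. Every element of G has a right inverse, so G is a group.

### Vector spaces

Let B be a ring with a ring map k → B whose image need not be central. Write B⊗B for the tensor product of the underlying left vector spaces. Write B⊙V for the tensor product formed using the right k-action on B.

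We call B a *cocommutative Hopf algebroid over k* if its left vector space carries a cocommutative coalgebra structure such that:

- Σ b₁r⊗b₂ = Σ b₁⊗b₂r for all r ∈ k;
- Δ(ab) = Σ a₁b₁⊗a₂b₂ and Δ1 = 1⊗1;
- e(ab) = e(a e(b)) and e(1) = 1;
- the map B⊙B → B⊗B given by a⊙b ↦ Σ a₁⊗a₂b is bijective.

This is the usual notion, with equal source and target maps.

By Theorem A(b) and (c), T is additive and preserves colimits. The Eilenberg–Watts theorem gives T ≅ B⊙– for the k-bimodule B = Tk. The rest is the standard translation between monads and algebroids; compare [Sz, BLV].

Monad structures on B⊙– are ring structures on B with a ring map k → B inducing the bimodule structure. Put Δ = n_{k,k} and e = n_K. Naturality with respect to maps k → V and k → W forces

n_{V,W}(b⊙(v⊗w)) = Σ (b₁⊙v)⊗(b₂⊙w).

This formula is well defined exactly when Δ(br) = Σ b₁r⊗b₂ = Σ b₁⊗b₂r for all r ∈ k.

All functors involved preserve direct sums in each variable. So each remaining axiom holds if and only if it holds when all its variables equal k. Evaluated there:

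- the symmetric comonoidal functor axioms say that (B, Δ, e) is a cocommutative coalgebra;
- compatibility of n and n_K with μ and η gives the second and third conditions above;
- invertibility of the fusion operator gives the fourth.

This proves (c) in both directions.

For example, let D be a nonzero derivation of k. Let B = k[t; D] be the ring with tr = rt + D(r), and put Δt = t⊗1 + 1⊗t and e(t) = 0. The fusion map is unitriangular with respect to the powers of t, so it is bijective. The algebras are the differential modules over (k, D). The functor T is not k-linear, so it is not of the form H⊗–. This supplies an exotic example of the kind asked for at the end of [L19].

### Completion of the proof

Each of the three categories is Lafont, so Theorem C gives a unique law and shows that the algebras form a Lafont category. The free exponentials on Rel and Vec_k have coderelictions [L21], so Theorem A(a) gives the last assertion. ∎

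On Rel, and on Vec_k for a prime field k, every symmetric Hopf monad therefore has the form H⊗–. On Set the same holds apart from the two degenerate monads. In these cases Theorems B and D together describe the MELL lifting monads for every exponential, free or not.
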